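# A short proof of local asymptotic equivalence for multidimensional ergodic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan and Reiß proved that drift estimation for a multidimensional ergodic diffusion is locally asymptotically equivalent to a Gaussian shift. We give a short proof that uses no stopping times and no transition density estimates. Moving the parameter by a linear ordinary differential equation along the observed path makes the experiment exactly Gaussian, and an energy estimate bounds the cost of this change. The resulting bound is stronger than the original one. A variant lowers the smoothness needed at the estimation radii from about $1.21\,d$ to $d/2-1$.

## 1. Introduction

### The theorem

Fix $d\ge1$, constants $\beta,L,M_1,M_2>0$, and a bounded cube $A\subset\mathbb R^d$. Let $p$ be the largest integer strictly below $\beta$. Let $\Sigma_\beta$ be the set of drifts $b=-\nabla V$, with $V\in C^2(\mathbb R^d)$, such that

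$$|b(x)|\le M_1(1+|x|),\qquad (b(x)-b(y))\cdot(x-y)\le -M_2|x-y|^2, \tag{1}$$

and such that the derivatives of order $p$ of each component of $b$ are $(\beta-p)$-Hölder with constant $L$.

Let $P_b$ be the law on $C([0,T];\mathbb R^d)$ of the stationary solution of
$$dX_t=b(X_t)\,dt+dW_t .$$
Its invariant density is $\mu_b\propto e^{-2V}$. For a centre $b^\circ\in\Sigma_\beta$, the parameter set is

$$\{b\in\Sigma_\beta:\ |b-b^\circ|\le\varepsilon 1_A\text{ on }\mathbb R^d,\quad |\mu_b-\mu_{b^\circ}|\le\eta\,\mu_{b^\circ}\text{ on }A\}.$$

As in [DR], these neighbourhoods are shrinking, and we take $0<\varepsilon\le1$ throughout. On this set we compare the experiment $\mathbb E=(P_b)$ with the experiment $\mathbb F$ of observing

$$dZ(x)=b(x)\sqrt{\mu_{b^\circ}(x)}\,dx+T^{-1/2}dB(x),\qquad x\in\mathbb R^d,$$

where $dB$ is $\mathbb R^d$-valued Gaussian white noise. With $\Delta$ the Le Cam distance, put
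$$\Delta_T(\varepsilon,\eta)=\sup_{b^\circ\in\Sigma_\beta}\Delta(\mathbb E,\mathbb F).$$

**Theorem A** (Dalalyan and Reiß [DR, Theorem 1]). *Suppose that, as $T\to\infty$,*

$$T^{-\beta}\varepsilon_T^{2-d}\to0,\qquad T^{\frac14+\frac{d-2}{8\beta}}\varepsilon_T\big(\log(T/\varepsilon_T)\big)^{1(d=2)}\to0,\qquad T\eta_T\varepsilon_T^2\to0. \tag{2}$$

*Then $\Delta_T(\varepsilon_T,\eta_T)\to0$.*

### Previous work

To my knowledge, the proof in [DR] is the only one in the literature. It extends the authors' method for scalar diffusions [DR1]. It approximates the drift by polynomials on small cubes and stops each cube when its information matrix reaches a threshold. Gaussian noise then supplies the missing information.

The analysis has three further parts:

- a variance bound derived from the spectral gap and from transition density estimates;
- a five-term expansion of a Kullback–Leibler divergence;
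- three lemmas controlling the path after the stopping times.

The radii of main interest in [DR] are the estimation rates

$$\varepsilon_T=T^{-\beta/(2\beta+d)},\qquad \eta_T=T^{-(\beta+1)/(2\beta+d)},\qquad\text{up to logarithmic factors}. \tag{3}$$

For $d\ge2$, Theorem A covers them when $\beta>\big(d-1+\sqrt{2(d-1)^2-1}\big)/2$. Whether equivalence fails for smaller $\beta$ is left open in [DR].

Later work on random design regression [R, JMR] conditions on the design. This is not possible here, since the design is the observed path itself.

### What is new

Let $\kappa(n)$ equal $1$, $\log(2n)$ and $n^{d-2}$ for $d=1$, $d=2$ and $d\ge3$ respectively. Constants $C$ depend only on $d,\beta,L,M_1,M_2,A$.

**Theorem 1.** *For all $T\ge2$ and all integers $n\ge1$,*

$$\Delta_T(\varepsilon,\eta)^2\le C\Big(Tn^{-2\beta}+T\varepsilon^2\min(\eta,\varepsilon)^2+\varepsilon^2\kappa(n)\log T\Big).$$

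Sections 2 and 3 prove Theorem 1 and deduce Theorem A in every dimension, without using any result of [DR] or [DR1]. The stopping times and their analysis are replaced by one differentiation, (9) below, and one application of Bessel's inequality.

Section 4 is not needed for Theorem A. It changes one matrix in the proof and obtains the following.

**Theorem 2.** *Let $d\ge2$ and $\beta>d/2-1$. For all $T\ge2$,*

$$\Delta_T(\varepsilon,\eta)^2\le C\Big(T\eta^2\varepsilon^2+\varepsilon^{2-(d-2)/\beta}\log T\Big)\log^2(e/\varepsilon).$$

*In particular, local asymptotic equivalence holds at the radii (3) for every $\beta>d/2-1$.*

I do not claim that this threshold is sharp.

**Credit for ideas.** From [DR] I keep the piecewise polynomial approximation and the aim of making the observed information deterministic with the help of auxiliary noise. Predictable weights whose quadratic variation telescopes are used in adaptive regression [YKZ]. The equation for the conditional mean in Lemma 2 is that of a random evolution [GH], and the hypothesis of that lemma is an $H^{-1}$ condition in the spirit of [KV]. The triangular matrix in Section 4 is inspired by the Cholesky construction in [R].

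## 2. Preliminaries

Fix $b^\circ$ and a parameter $b$. Write $\theta=b-b^\circ$, $\mu=\mu_b$ and $\mu^\circ=\mu_{b^\circ}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, also for vector- and matrix-valued functions.

### Standard facts

Besides Girsanov's theorem we use three textbook facts.

**(F1)** The distance $\Delta$ satisfies the triangle inequality. It is unchanged by adjoining independent noise or by passing to a sufficient statistic [LY]. For two families on the same space, Pinsker's inequality gives $\Delta((P_b),(Q_b))^2\le2\sup_b \mathrm{KL}(P_b,Q_b)$.

**(F2)** The transition semigroup $e^{t\mathcal L}$ of $X$ is self-adjoint on $L^2(\mu)$, with Dirichlet form $\frac12\|\nabla h\|^2$ on $H^1(\mu)$ [BGL]. Since $\nabla^2V\ge M_2I$ by (1), the Poincaré inequality $\operatorname{Var}_\mu h\le(2M_2)^{-1}\|\nabla h\|^2$ holds [BL, Theorem 4.1].

**(F3)** Let $e_1,e_2,\dots$ be the orthonormal cosine basis of $L^2(A,dx)$, ordered by increasing frequency. For $h\in H^1(A)$,
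$$\sum_k k^{2/d}\Big(\int_A he_k\Big)^2\le C\int_A\big(h^2+|\nabla h|^2\big).$$
This follows from Parseval's identity, because at most $C(1+s)^d$ frequencies have length at most $s$.

### The invariant densities

By (1),
$$\tfrac12M_2|x|^2-M_1|x|\le V(x)-V(0)\le\tfrac12M_1|x|^2+M_1|x|.$$
Hence

$$C^{-1}\le\mu,\ \mu^\circ\le C\quad\text{on }A. \tag{4}$$

The function $\log(\mu/\mu^\circ)$ has gradient $2\theta$, and it vanishes somewhere because both densities have mass one. It is therefore bounded in absolute value by $2\varepsilon\operatorname{diam}A$. Thus

$$|\mu/\mu^\circ-1|\le C\varepsilon,\qquad \mathrm{KL}(\mu,\mu^\circ)\le\int(\mu/\mu^\circ-1)^2\mu^\circ\le C\varepsilon^2. \tag{5}$$

In particular, replacing $\eta$ by $\min(\eta,C\varepsilon)$ does not change the parameter set.

### Approximation

Split $A$ into $n^d$ equal cubes. Let $\mathcal V_n$ be the space of vector fields that vanish off $A$ and are polynomial of degree at most $p$ on each cube. Its dimension is $N\le Cn^d$.

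Let $f=f_b$ be a best uniform approximation of $\theta$ in $\mathcal V_n$. Comparing it with $0$ and with the Taylor polynomials of $\theta$ gives

$$\|\theta-f\|_\infty\le\min(\varepsilon,Cn^{-\beta}),\qquad \|f\|_\infty\le2\varepsilon. \tag{6}$$

Choose a basis $\phi_1,\dots,\phi_N$ of $\mathcal V_n$ that is orthonormal in $L^2(\mu^\circ)$. Let $\Phi(x)$ be the $d\times N$ matrix with columns $\phi_i(x)$. Then $f=\Phi u$ for some $u=u_b\in\mathbb R^N$ with $|u|\le2\varepsilon$.

## 3. The proof

Put $r_t=T+1-t$ and $G(x)=I-\Phi(x)^{\top}\Phi(x)$, so that

$$a\cdot G(x)a=|a|^2-|\Phi(x)a|^2\qquad(a\in\mathbb R^N). \tag{7}$$

Along the observed path, solve the linear matrix equation

$$2r_t\dot U_t=G(X_t)U_t,\qquad U_0=I,\qquad 0\le t\le T. \tag{8}$$

The solution is absolutely continuous, adapted, and bounded uniformly over paths. Its definition does not involve $b$. Since $G$ has mean zero under $\mu^\circ$, we expect $U_tu$ to stay close to $u$.

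The proof rests on the following consequence of (7) and $\dot r=-1$:

$$2r_t\dot y_t=G(X_t)y_t+h_t\quad\Longrightarrow\quad \frac{d}{dt}\big(r_t|y_t|^2\big)=y_t\cdot h_t-|\Phi(X_t)y_t|^2. \tag{9}$$

Taking $y_t=U_ta$ and $h=0$ shows that, on every path,

$$\int_0^T|\Phi(X_t)U_ta|^2dt+|U_Ta|^2=(T+1)|a|^2. \tag{10}$$

### Step 1. Replacing $u$ by $U_tu$ gives an exactly Gaussian experiment

Define the displacement and its cost by

$$w_t=U_tu-u,\qquad R_b=E_b\Big[\int_0^T|\Phi(X_t)w_t|^2dt+|w_T|^2\Big].$$

**Lemma 1.** $\ \Delta(\mathbb E,\mathbb F)^2\le C\big(\varepsilon^2+Tn^{-2\beta}+\sup_bR_b\big)$.

*Proof.* Adjoin to $X$ an independent vector $Y\sim\mathcal N(0,I_N)$, and keep the notation $P_b$ for the joint law. With $dW^\circ_t=dX_t-b^\circ(X_t)dt$, define

$$S=\int_0^T(\Phi(X_t)U_t)^{\top}dW^\circ_t+U_T^{\top}Y,\qquad \frac{dQ_a}{dP_{b^\circ}}=\exp\Big(a\cdot S-\frac{T+1}2|a|^2\Big).$$

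By (10), this density is the product of two factors: the Girsanov exponential of the bounded drift $\Phi(X_t)U_ta$, and $\exp(U_Ta\cdot Y-\frac12|U_Ta|^2)$. Integrating over $Y$ and then over $X$ shows that $Q_a$ has mass one for every $a\in\mathbb R^N$.

This identifies the Laplace transform of $S$, so $S\sim\mathcal N(0,(T+1)I)$ under $P_{b^\circ}$. Hence $S/\sqrt{T+1}$, which is sufficient for $(Q_a)$, has law $\mathcal N(\sqrt{T+1}\,a,I)$ under $Q_a$.

*Comparison with $\mathbb E$.* Under $Q_u$, the path starts from $\mu^\circ$ and has drift $b^\circ(X_t)+\Phi(X_t)U_tu$. Given the path, $Y\sim\mathcal N(U_Tu,I)$. By Girsanov's formula,

$$\mathrm{KL}(P_b,Q_u)=\mathrm{KL}(\mu,\mu^\circ)+\frac12E_b\Big[\int_0^T|\theta(X_t)-\Phi(X_t)U_tu|^2dt+|U_Tu|^2\Big].$$

Insert $U_tu=u+w_t$. By (5) and (6), the right side is at most $C(\varepsilon^2+Tn^{-2\beta}+R_b)$.

*Comparison with $\mathbb F$.* After recentring and rescaling, $\mathbb F$ observes $\sqrt T\,\theta\sqrt{\mu^\circ}\,dx+dB$. Let $\mathbb F'$ observe $\sqrt{T+1}\,f\sqrt{\mu^\circ}\,dx+dB$. The divergence between these two laws is

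$$\frac12\int\big|\sqrt T\,\theta-\sqrt{T+1}\,f\big|^2\mu^\circ\le C(Tn^{-2\beta}+\varepsilon^2).$$

In $\mathbb F'$, the integrals of the observation against the fields $\phi_i\sqrt{\mu^\circ}$ are sufficient and have law $\mathcal N(\sqrt{T+1}\,u,I)$. So $\mathbb F'$ is equivalent to $(Q_{u_b})_b$, and (F1) finishes the proof. ∎

### Step 2. An energy estimate for the cost

**Lemma 2.** *Let $g(x)=G(x)u$, and suppose that*
$$|\langle m,g\rangle|\le\alpha_0\|m\|+\alpha_1\|\nabla m\|\qquad\text{for all }m\in H^1(\mu;\mathbb R^N).$$
*Then $\sqrt{R_b}\le2\alpha_0\sqrt T+\alpha_1\sqrt{\log(T+1)}$.*

*Proof.* We have $2r_t\dot w_t=G(X_t)w_t+g(X_t)$ and $w_0=0$. Let $m_t(x)=E_b[w_t\mid X_t=x]$. Applying (9) to $w$ and taking expectations gives

$$R_b=\int_0^T\langle m_t,g\rangle\,dt\le J:=\int_0^T|\langle m_t,g\rangle|\,dt<\infty.$$

We now repeat the computation (9) for $m$. Put
$$q_s=E_b[\dot w_s\mid X_s=\cdot\,]=\frac{Gm_s+g}{2r_s}.$$
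Since $\dot w_s$ depends only on the path up to time $s$, the Markov property gives, for bounded $F:\mathbb R^d\to\mathbb R^N$,

$$\langle F,m_t\rangle=\int_0^tE_b[F(X_t)\cdot\dot w_s]\,ds=\int_0^t\langle e^{(t-s)\mathcal L}F,q_s\rangle\,ds.$$

By self-adjointness, $m_t=\int_0^te^{(t-s)\mathcal L}q_s\,ds$. That is, $\dot m=\mathcal Lm+q$ with $m_0=0$. Take the inner product with $2rm$, integrate in time, and use (F2) and (7):

$$r_t\|m_t\|^2+\int_0^tr_s\|\nabla m_s\|^2ds=\int_0^t\big(\langle m_s,g\rangle-\|\Phi m_s\|^2\big)ds\le J. \tag{11}$$

No prior regularity of $m$ is needed here. By the spectral theorem we may regard $-\mathcal L$ as multiplication by a function $\lambda\ge0$. Then $\dot m=-\lambda m+q$ is a family of ordinary differential equations, with $q$ bounded in $L^2$. Integrating their energy identities gives (11), and shows that $m_s\in H^1(\mu)$ for almost every $s$.

By the hypothesis, (11) and the Cauchy–Schwarz inequality,

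$$J\le\alpha_0\sqrt J\int_0^T\frac{dt}{\sqrt{r_t}}+\alpha_1\sqrt J\Big(\int_0^T\frac{dt}{r_t}\Big)^{1/2}\le\sqrt J\Big(2\alpha_0\sqrt T+\alpha_1\sqrt{\log(T+1)}\Big).$$

Since $R_b\le J$, the lemma follows. ∎

### Step 3. Bessel's inequality

Theorem 1 needs only the case $K=N$ of the next lemma.

**Lemma 3.** *Let $a\in\mathbb R^N$ and $1\le K\le N$. If $m\in H^1(\mu;\mathbb R^N)$ has components $m_i=0$ for $i>K$, then*

$$|\langle m,Ga\rangle|\le\|\Phi a\|_\infty\Big(\eta\|m\|+C\Big(\sum_{k\le K}k^{-2/d}\Big)^{1/2}\|\nabla m\|\Big).$$

*Proof.* We may assume $\|\Phi a\|_\infty=1$. Write $m=\bar m+\tilde m$, where $\bar m=\int m\,\mu$. For the constant part, orthonormality of the $\phi_i$ gives

$$|\langle\bar m,Ga\rangle|=\Big|\int_A(\Phi\bar m\cdot\Phi a)(\mu^\circ-\mu)\Big|\le\eta\int|\Phi\bar m|\,\mu^\circ\le\eta|\bar m|\le\eta\|m\|.$$

For the centred part, $\langle\tilde m,a\rangle=0$. Expanding in the cosine basis therefore gives

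$$\langle\tilde m,Ga\rangle=-\sum_{i\le K}\sum_k\tilde m_{ik}c_{ik},\qquad \tilde m_{ik}=\int_A\tilde m_ie_k,\qquad c_{ik}=\int_A(\phi_i\cdot\Phi a)\,e_k\,\mu .$$

By (F3), (4) and the Poincaré inequality,

$$\sum_{i,k}k^{2/d}\tilde m_{ik}^2\le C\big(\|\tilde m\|^2+\|\nabla m\|^2\big)\le C\|\nabla m\|^2. \tag{12}$$

Apply Bessel's inequality to $(e_k)$ in $L^2(A,dx)$ and to $(\phi_i)$ in $L^2(\mu^\circ)$. With (4), this gives

$$\sum_kc_{ik}^2\le\int_A|\phi_i|^2\mu^2\le C,\qquad \sum_ic_{ik}^2\le\int_Ae_k^2\,\frac{\mu^2}{\mu^\circ}\le C.$$

Use the first bound for the terms with $k>K$ and the second for those with $k\le K$:

$$\sum_{i\le K}\sum_kk^{-2/d}c_{ik}^2\le CK\cdot K^{-2/d}+C\sum_{k\le K}k^{-2/d}\le 2C\sum_{k\le K}k^{-2/d}. \tag{13}$$

The lemma follows from (12), (13) and the Cauchy–Schwarz inequality. ∎

### Proof of Theorem 1

Since $N\le Cn^d$, we have $\sum_{k\le N}k^{-2/d}\le C\kappa(n)$. By Lemma 3 and (6), Lemma 2 applies with $\alpha_0=2\varepsilon\eta$ and $\alpha_1=C\varepsilon\sqrt{\kappa(n)}$. Hence

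$$R_b\le C\big(T\varepsilon^2\eta^2+\varepsilon^2\kappa(n)\log T\big).$$

Insert this in Lemma 1, and replace $\eta$ by $\min(\eta,C\varepsilon)$ as (5) allows. All constants are uniform in $b^\circ$. ∎

### Proof of Theorem A

Take $n=\lceil(T\log T)^{1/(2\beta)}\rceil$ in Theorem 1. The first term is at most $1/\log T$. The second is at most $T\eta_T\varepsilon_T^2$, which tends to zero. It remains to treat the third.

Let $d\ge2$ and $\gamma=(d-2)/(2\beta)$. The first two conditions in (2) give

$$T\varepsilon_T^{2\gamma}\to\infty,\qquad \varepsilon_T^2=o\big(T^{-(1+\gamma)/2}\big).$$

These force $\gamma<1$, since otherwise $T\varepsilon_T^{2\gamma}\le T\varepsilon_T^2\to0$. Therefore $\kappa(n)\le CT^\gamma\log T$, and

$$\varepsilon_T^2\kappa(n)\log T=o\big(T^{-(1-\gamma)/2}\log^2T\big)\to0.$$

Let $d=1$. For $\beta<1$ the class $\Sigma_\beta$ is empty, because $M_2|x-y|\le|b(x)-b(y)|\le L|x-y|^\beta$ fails for large $|x-y|$. For $\beta\ge1$, (2) gives $\varepsilon_T=o(T^{-1/8})$, so $\varepsilon_T^2\log T\to0$. ∎

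## 4. Supplement: proof of Theorem 2

Lemmas 1 and 2 use only that $G$ is bounded and measurable, does not depend on $b$, and satisfies (7). We may therefore replace $G$ by a block triangular matrix with the same quadratic form.

Take $n=2^\ell$. The spaces $\mathcal V_{2^j}$, $0\le j\le\ell$, are nested. Choose the basis so that its first $N_j$ elements span $\mathcal V_{2^j}$. Let $\Pi_j$ be the projection of $\mathbb R^N$ onto the first $N_j$ coordinates, with $\Pi_{-1}=0$, and let $D_j=\Pi_j-\Pi_{j-1}$. Define

$$G'=\sum_{j=0}^\ell D_j\,G\,(2I-\Pi_j-\Pi_{j-1}).$$

This keeps the diagonal blocks of $G$, doubles those above the diagonal, and deletes those below. Since $G$ is symmetric, $G'$ satisfies (7). Moreover,

$$\langle m,G'u\rangle=\sum_{j=0}^\ell\langle D_jm,Gu_j\rangle,\qquad u_j=(2I-\Pi_j-\Pi_{j-1})u. \tag{14}$$

We claim that

$$\|\Phi u_j\|_\infty\le C\delta_j,\qquad \delta_j:=\min(\varepsilon,2^{-j\beta}). \tag{15}$$

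The field $\Phi\Pi_ju$ is the $L^2(\mu^\circ)$-projection of $f$ onto $\mathcal V_{2^j}$, and this projection acts cube by cube. On any of these cubes $A'$, every polynomial field $h$ of degree at most $p$ satisfies
$$\sup_{A'}|h|^2\le \frac{C}{|A'|}\int_{A'}|h|^2\mu^\circ,$$
by scaling, equivalence of norms in finite dimension, and (4). Hence the projection has norm at most $C$ on $L^\infty$. Applying (6) at the resolutions $2^\ell$ and $2^j$, we get

$$\|f-\Phi\Pi_ju\|_\infty\le C\inf_{h\in\mathcal V_{2^j}}\|f-h\|_\infty\le C\delta_j.$$

Since $\delta_{j-1}\le2^\beta\delta_j$ for $j\ge1$, and $\|f\|_\infty\le2\delta_0$, this proves (15).

Apply Lemma 3 with $K=N_j$ to each term of (14). We have $\sum_j\|D_jm\|^2=\|m\|^2$, and the same holds for gradients. By Cauchy–Schwarz, the hypothesis of Lemma 2 therefore holds for $G'$ with

$$\alpha_0^2=C\eta^2\sum_{j\ge0}\delta_j^2\le C\eta^2\varepsilon^2\log(e/\varepsilon),$$

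$$\alpha_1^2=C\sum_{j\ge0}\kappa(2^j)\delta_j^2\le C\varepsilon^{2-(d-2)/\beta}\log^2(e/\varepsilon).$$

Both sums are estimated by splitting at $2^{-j\beta}=\varepsilon$, and the second converges because $2\beta>d-2$. Neither bound depends on $\ell$. Apply Lemmas 1 and 2 and let $\ell\to\infty$, which removes the term $Tn^{-2\beta}$. This proves the inequality in Theorem 2.

At the radii (3), $T\eta_T^2\varepsilon_T^2$ equals $T^{(d-2-2\beta)/(2\beta+d)}$ up to logarithmic factors, and so does $\varepsilon_T^{2-(d-2)/\beta}$. The exponent is negative when $\beta>d/2-1$. ∎

## References

[BGL] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BL] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, *J. Funct. Anal.* 22 (1976), 366–389.

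[DR] A. Dalalyan and M. Reiß, Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case, *Probab. Theory Related Fields* 137 (2007), 25–47. Numbering follows arXiv:math/0505053.

[DR1] A. Dalalyan and M. Reiß, Asymptotic statistical equivalence for scalar ergodic diffusions, *Probab. Theory Related Fields* 134 (2006), 248–282.

[GH] R. Griego and R. Hersh, Random evolutions, Markov chains, and systems of partial differential equations, *Proc. Natl. Acad. Sci. USA* 62 (1969), 305–308.

[JMR] M. Jirak, A. Meister and A. Rohde, Asymptotic equivalence for nonparametric additive regression, arXiv:2602.10274 (2026).

[KV] C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986), 1–19.

[LY] L. Le Cam and G. L. Yang, *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed., Springer, 2000.

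[R] M. Reiß, Asymptotic equivalence for nonparametric regression with multivariate and random design, *Ann. Statist.* 36 (2008), 1957–1982.

[YKZ] M. Ying, K. Khamaru and C.-H. Zhang, Adaptive linear estimating equations, *NeurIPS* 2023, arXiv:2307.07320.
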